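# A short proof of the tail bounds for the O'Connell–Yor polymer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Landon and Sosoe proved matching upper and lower bounds, with exponents $3/2$ and $3$, for the two tails of the O'Connell–Yor free energy. We give a short proof whose only model-specific input is the Burke property. It uses no Tracy–Widom limit, no earlier fluctuation estimate, no chaining and no multi-phase watermelon construction. It also removes the logarithmic losses from the range of the lower tail bounds.

## 1. Introduction

Let $B_x$, $x\in\mathbb Z$, be independent two-sided Brownian motions, called the *environment*. The O'Connell–Yor partition function [OY] is
$$Z_{n,t}=\int_{0=\sigma_0<\sigma_1<\dots<\sigma_n=t}\exp\Big(\sum_{x=1}^n \big(B_x(\sigma_x)-B_x(\sigma_{x-1})\big)\Big)\,d\sigma_1\cdots d\sigma_{n-1}.$$
With $\psi=\Gamma'/\Gamma$, put
$$\ell_\theta(t,n)=\theta t-n\psi(\theta),\qquad f(t,n)=\min_{\theta>0}\ell_\theta(t,n).$$
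The minimizer solves $\psi'(\theta)=t/n$.

**Theorem.** For every $\delta>0$ there are $c,C>0$ such that, whenever $\delta n\le t\le\delta^{-1}n$ and $0<s\le cn^{2/3}$,
$$ce^{-Cs^{3/2}}\le \mathbb P\big(\log Z_{n,t}>f(t,n)+sn^{1/3}\big)\le Ce^{-cs^{3/2}},$$
$$ce^{-Cs^{3}}\le \mathbb P\big(\log Z_{n,t}<f(t,n)-sn^{1/3}\big)\le Ce^{-cs^{3}}.$$

### Previous results

The scale $n^{1/3}$ was established in [SV, MFSV], the Tracy–Widom limit in [BCF], and large deviations in [J].

The four bounds above are due to Landon and Sosoe [LS]. In the arXiv version of that paper, the upper and lower bounds on the lower tail require $s<cn^{2/3}/\log n$ and $s<cn^{2/3}/\log^2 n$, respectively. Their proof adapts geometric methods of [BSS, BGHH, GH], and I know of no other proof of all four bounds. For exponential last passage percolation, a coupling proof of the lower bound on the upper tail is announced in [EGO].

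### What is new

All four bounds are obtained for $s\le cn^{2/3}$, and the main components of [LS] are replaced as follows.

| In [LS] | Here |
|---|---|
| Variance bounds of [MFSV] and the Tracy–Widom limit | One exponential moment estimate (Lemma 4) |
| Exit point bounds and a preliminary lower tail bound | Log-concavity (Lemma 2) |
| Dyadic chaining for transversal fluctuations | One maximal inequality (Lemmas 1 and 6) |
| Five-phase watermelon with branching | An average over straight rays (Proposition 7) |
| Grid argument with a separate treatment of escaping paths | One use of Harris's inequality on an infinite grid (Proposition 8) |

We also cut paths at fixed times instead of along antidiagonals. This avoids the decomposition and discretization estimates of [LS].

Several ideas are borrowed.

- Lemma 3 is Rains's identity [R], with the proof of [EJS]. See [LNS] for this model. Shifting its parameters to locate the exit point is also from [EJS].
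- Extending paths to compare sets of endpoints with single points, averaging over disjoint corridors, and lowering a grid of weights come from [BSS, BGHH, GH].
- Using Gaussian convexity to control lower tails by upper tails follows [PV].
- The random ray is the usual way to build a low-energy flow in an electrical network.

### The three inputs

A *point* is an element of $\mathbb R\times\mathbb Z$, with coordinates time and level. A *path* from $p$ to $q$ is a right-continuous step function $\gamma$ with jumps $+1$ that joins them. Its energy is $\sum_x\int \mathbf 1\{\gamma(\sigma)=x\}\,dB_x(\sigma)$.

Let $Z(p,q)$ be the integral of $e^{\text{energy}}$ over the jump times. It is $0$ if there is no path. Set $F=\log Z$. We omit $p$ when it is the origin, so $Z_{n,t}$ has the law of $Z(t,n-1)$.

**Burke property** ([OY]; [SV, Theorem 3.3]). Let $b>0$, and let $g_1,g_2,\dots$ be i.i.d. Gamma$(b)$ variables independent of the environment. Let $Z_b$ denote $Z$ with $B_0(\sigma)$ replaced by $B_0(\sigma)+b\sigma$, and put
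$$\mathcal Z(t,n)=Z_b(t,n)+\sum_{x=1}^n (g_1\cdots g_x)^{-1}Z((0,x),(t,n)).$$
For each $t>0$, the ratios $\mathcal Z(t,n-1)/\mathcal Z(t,n)$, $n\ge1$, are i.i.d. Gamma$(b)$.

The other two inputs are general. A *functional* is a real function of the increments of finitely many $B_x$ on a bounded interval, continuous in the uniform norm.

**Log-concavity** [B]. Gaussian measures are log-concave. In particular, if $Y$ is a convex functional, then $u\mapsto\mathbb P(Y\le u)$ is log-concave.

**Harris's inequality** [H, EPW]. Suppose countably many functionals $Y_i$ do not decrease when nondecreasing functions are added to the $B_x$. Then
$$\mathbb P(Y_i\le u_i\text{ for all }i)\ge\prod_i\mathbb P(Y_i\le u_i).$$
This follows from the usual statement for independent variables by piecewise linear approximation of the $B_x$.

Free energies, free energies restricted to a set of paths of positive measure, and finite maxima of these are both convex and monotone in this sense.

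## 2. Conventions and two general lemmas

From now on, statements about $(t,n)$ are made for $v=n/t$ in an arbitrary compact set $K\subset(0,\infty)$ and for $t$ large. The constants $c,C$ and the meaning of "large" depend only on $K$.

Let $\psi'(\theta)=1/v$, and define the centred free energy
$$G(p,q)=F(p,q)-\ell_\theta(q-p).$$
Thus $G(t,n)=F(t,n)-f(t,n)$. We will prove that, for $0\le s\le ct^{2/3}$,
$$ce^{-Cs^{3/2}}\le\mathbb P\big(G(t,n)>st^{1/3}\big)\le Ce^{-cs^{3/2}},\tag{1}$$
$$ce^{-Cs^{3}}\le\mathbb P\big(G(t,n)<-st^{1/3}\big)\le Ce^{-cs^{3}}.\tag{2}$$

**These imply the Theorem.** For large $n$, use $t\asymp n$ and $f(t,n)-f(t,n-1)=O(1)$. For bounded $n$, the variable $s$ is bounded, so the upper bounds are trivial. For the lower bounds, take $b$ large and choose a sign. With positive probability, $B_1,\dots,B_n$ all stay within $1$ of $\sigma\mapsto\pm b\sigma$ on $[0,n/\delta]$. On this event $\log Z_{n,t}=\pm bt+O(1)$.

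The paths through a point $z$ contribute $Z(p,z)Z(z,q)$ to $Z(p,q)$. Hence
$$G(p,q)\ge G(p,z)+G(z,q).$$
The law of $G$ is invariant under translations and under the reflection $(p,q)\mapsto(-q,-p)$.

Call a displacement $(r,m)$ *central* if $r$ is large and $|m-vr|\le2r^{2/3}$. The function $f$ is smooth, homogeneous of degree one, and tangent to $\ell_\theta$ along the ray of slope $v$. Taylor's theorem gives
$$0\le \ell_\theta(r,m)-f(r,m)\le Cr^{1/3}\qquad\text{for central }(r,m).\tag{3}$$

For finite sets of points, write $G(R,S)=\max_{p\in R,\,z\in S}G(p,z)$. The first lemma is a form of Ottaviani's maximal inequality.

**Lemma 1.** Suppose all points of $R$ are earlier than all points of $S$, which are earlier than $q$. If $\mathbb P(G(z,q)\ge-a)\ge\beta$ for every $z\in S$, then for every $u$,
$$\beta\,\mathbb P\big(G(R,S)>u\big)\le\mathbb P\big(G(R,q)>u-a\big).$$

*Proof.* Order $S$ by time, breaking ties arbitrarily. Let $E_z$ be the event that $z$ is the first point with $G(R,z)>u$. It depends only on increments up to the time of $z$, so it is independent of $G(z,q)$. On $E_z\cap\{G(z,q)\ge-a\}$ we have $G(R,q)>u-a$. Sum over $z$. ∎

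**Lemma 2.** Let $Y$ be a convex functional and $A\ge1$. If $\mathbb Ee^Y\le A$ and $\mathbb P(Y>-A)\ge1/A$, then $\mathbb Ee^{c|Y|}\le2$ for some $c=c(A)>0$.

*Proof.* Let $\Phi(u)=\mathbb P(Y\le u)$ and $A'=\log(2A^2)$. Then $\Phi(-A)\le1-\frac1A$, and Markov's inequality gives $\Phi(A')\ge1-\frac1{2A}$. By log-concavity, for $u>0$,
$$\Phi\big(-A-u(A+A')\big)\le\Big(\frac{\Phi(-A)}{\Phi(A')}\Big)^u\le\Big(1-\frac1{2A}\Big)^u.$$
Also $\mathbb P(Y>u)\le Ae^{-u}$. So both tails decay exponentially, with constants depending only on $A$. ∎

## 3. The upper tail

Fix $0<\lambda\le\min(1,\theta/4)$. For $a>0$, let $g_i$ be i.i.d. Gamma$(a+\lambda)$ variables independent of the environment, and set
$$h(x)=\sum_{i=1}^x\big(\psi(\theta)-\log g_i\big),$$
$$U_a(r,m)=e^{-\ell_\theta(r,m)}Z_a(r,m)+\sum_{x=1}^m e^{h(x)+G((0,x),(r,m))}.$$
Define the linear function $\Lambda_a=\int_a^{a+\lambda}(\ell_\xi-\ell_\theta)\,d\xi$ on $\mathbb R^2$.

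**Lemma 3.** For $r>0$ and integers $m,x\ge0$,
$$\mathbb Ee^{\lambda h(x)}=e^{\Lambda_a(0,x)},\qquad \mathbb E\,U_a(r,m)^\lambda=e^{\Lambda_a(r,m)}.$$

*Proof.* Let $b=a+\lambda$. The first identity follows from $\mathbb Eg_1^{-\lambda}=\Gamma(a)/\Gamma(b)$.

For the second, write $e^{\ell_\theta(r,m)}U_a(r,m)=e^{B_0(r)+ar}\mathcal R$. Tilting by $e^{\lambda B_0(r)-\lambda^2r/2}$ raises the drift on level $0$ from $a$ to $b$. Under the tilted measure, $\mathcal R$ has the law of $\mathcal Z(r,m)/\mathcal Z(r,0)$. By the Burke property, this is a product of $m$ independent inverse Gamma$(b)$ variables. Therefore
$$e^{\lambda\ell_\theta(r,m)}\,\mathbb EU_a(r,m)^\lambda=e^{(b^2-a^2)r/2}\Big(\frac{\Gamma(a)}{\Gamma(b)}\Big)^m=\exp\int_a^b\ell_\xi(r,m)\,d\xi.\qquad∎$$

Write $\Lambda_a(r,vr+d)=rP(a)-d\,Q(a)$, where
$$P(a)=\int_a^{a+\lambda}\big[\xi-\theta-v(\psi(\xi)-\psi(\theta))\big]d\xi,\qquad Q(a)=\int_a^{a+\lambda}\big[\psi(\xi)-\psi(\theta)\big]d\xi.$$
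Since $v\psi'(\theta)=1$, $\psi'>0$ and $\psi''<0$, the two integrands are comparable to $(\xi-\theta)^2$ and $\xi-\theta$, respectively, on $[\theta/2,2\theta]$.

We have $e^{G(r,m)}\le U_a(r,m)$. Taking $a=\theta$ if $d\ge0$, and $a=\theta-\lambda$ if $d<0$, gives
$$\mathbb Ee^{\lambda G(r,\,vr+d)}\le\exp\big(Cr\lambda^3-c\lambda^2|d|\big)\tag{4}$$
for all $r>0$ and all $d$ with $vr+d\in\mathbb Z$.

Markov's inequality with $\lambda=c\sqrt s\,t^{-1/3}$ now proves **the upper bound in (1)**. Jensen's inequality with $\lambda\downarrow0$ gives $\mathbb EG(t,n)\le0$.

The next lemma shows that (4) has the right order once the starting point may vary in a window.

**Lemma 4.** Let $X=\max_{|x|<t^{2/3}}G((0,x),(t,n))$. Then $\mathbb EX\ge-Ct^{1/3}$, and
$$\mathbb P(X>st^{1/3})\ge ce^{-Cs^{3/2}}\qquad(0\le s\le ct^{2/3}).$$

*Proof.* Let $w=\lceil t^{2/3}\rceil$. After a translation,
$$X=\max_{0<x<2w}G((0,x),(t,n+w)).$$
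Take $\lambda=Mt^{-1/3}$, where $M$ is large and $M\le ct^{1/3}$. We claim that
$$\log\mathbb Ee^{\lambda X}\asymp M^3.\tag{5}$$

Since $P'(\theta-\lambda)<0<P'(\theta)$, we can choose $a\in(\theta-\lambda,\theta)$ with $P'(a)=0$. Then $P(a)\asymp\lambda^3$ and $|Q(a)|\le C\lambda^2$. Near $\theta$ we have $|P''|\le C\lambda$ and $Q'\ge c\lambda$. So, if $\eta$ is a small constant times $t^{-1/3}$,
$$\Lambda_{a\pm\eta}(t,n\pm w)-\Lambda_a(t,n\pm w)\le Ct\lambda\eta^2-cw\lambda\eta\le-cM.\tag{6}$$

Put $\Lambda=\Lambda_a(t,n+w)=tP(a)+O(M^2)$. Split
$$U_a(t,n+w)=U^-+U^0+U^+$$
into its first term, the terms with $0<x<2w$, and the terms with $x\ge2w$.

Increasing the drift increases $U^-$, so it is stochastically dominated by $U_{a+\eta}(t,n+w)$. Next, $e^{-h(2w)}U^+$ is independent of $h(2w)$ and has the law of
$$\sum_{x=0}^{n-w}e^{h(x)+G((0,x),(t,n-w))}.$$
This is stochastically dominated by $U_{a-\eta}(t,n-w)$, because gamma variables increase stochastically with their parameter and $Z\le Z_{a-\eta}$. Lemma 3, (6) and the linearity of $\Lambda_a$ therefore give
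$$\mathbb E(U^\pm)^\lambda\le e^{\Lambda-cM}.$$
Since $y\mapsto y^\lambda$ is subadditive and $M$ is large, it follows that
$$\tfrac12e^\Lambda\le\mathbb E(U^0)^\lambda\le e^\Lambda.$$

Let $H=\max_{x\le2w}|h(x)|$. It is independent of $X$, and
$$e^{X-H}\le U^0\le2w\,e^{X+H}.$$
For $|\nu|\le2\lambda$,
$$\log\mathbb Ee^{\nu h(1)}=\nu\psi(\theta)+\log\frac{\Gamma(a+\lambda-\nu)}{\Gamma(a+\lambda)}=O(\lambda^2).$$
Doob's $L^2$ inequality for the martingales $e^{\pm\lambda h(x)}/\mathbb Ee^{\pm\lambda h(x)}$ thus gives $\mathbb Ee^{\lambda H}\le e^{CM^2}$. By Jensen's inequality, $\mathbb Ee^{-\lambda H}\ge e^{-CM^2}$. Also $(2w)^\lambda\le e^{CM}$. Hence $\log\mathbb Ee^{\lambda X}=tP(a)+O(M^2)$, which proves (5).

Apply the Paley–Zygmund inequality to $e^{\lambda X}$, using (5) for $M$ and $2M$. It gives
$$\mathbb P(X>cM^2t^{1/3})\ge e^{-CM^3},$$
and taking $M=C\sqrt{1+s}$ proves the tail bound. Finally, for one fixed $M$, this estimate and (5) verify the hypotheses of Lemma 2 for $Y=t^{-1/3}X$. So $\mathbb E|X|\le Ct^{1/3}$. ∎

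**Proposition 5.**

(a) $\mathbb E|G(r,m)|\le Cr^{1/3}$ for every central $(r,m)$.

(b) **The lower bound in (1)** holds.

(c) There is $c_1\in(0,1)$ with $\mathbb P\big(F(t,n)\le f(t,n)-c_1t^{1/3}\big)\ge c_1$.

*Proof.* Let $n'=\lfloor n/2\rfloor$ and $t'=n'/v\in[t/3,t/2]$. Lemma 4, translated, applies to
$$X=\max_{|m-n'|<(t-t')^{2/3}}G((t',m),(t,n)).$$
Every $(t',m)$ appearing here is central. If $m^*$ is the smallest maximizer, then
$$G(t,n)\ge G(t',m^*)+X,\tag{7}$$
and $(X,m^*)$ is independent of the increments before time $t'$.

(a) Let $D=f-\mathbb EF$. Taking expectations in (7) and using (3),
$$D(t,n)\le Ct^{1/3}+\max_{m:\ (t',m)\text{ central}}D(t',m).\tag{8}$$
Take the constants in (8) for a compact neighbourhood $K'\subset(0,\infty)$ of $K$. Iterate (8) until the time first falls below a large constant $T$.

A step ending at time $t'$ changes the slope by at most $2(t')^{-1/3}$. These changes sum to at most $15T^{-1/3}$, so all slopes stay in $K'$. At the final point $D\le C$, since $\mathbb EF(r,m)\ge\log(r^m/m!)$ by Jensen's inequality. Summing a geometric series gives $D(t,n)\le Ct^{1/3}$.

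By (4), $\mathbb EG(t,n)_+\le Ct^{1/3}$. Hence $\mathbb E|F(t,n)-f(t,n)|\le Ct^{1/3}$. Apply this at $(r,m)$ and use (3).

(b) By (a), conditionally on $(X,m^*)$, we have $G(t',m^*)\ge-Ct^{1/3}$ with probability at least $1/2$. Now use (7) and Lemma 4.

(c) Let $Y=t^{-1/3}G(t,n)$. Since $\mathbb EY\le0$, part (b) gives $\mathbb EY_-\ge\mathbb EY_+\ge c$. By (a), (4) and Lemma 2, $\mathbb EY^2\le C$. Apply the Paley–Zygmund inequality to $Y_-$. ∎

## 4. The lower tail: upper bound

If $q-p$ has duration $r$, the *corridor* from $p$ to $q$ consists of the points within vertical distance $Ar^{2/3}$ of the segment $[p,q]$. Write $F^\circ$ and $G^\circ$ for $F$ and $G$ restricted to paths in the corridor.

**Lemma 6.** There are constants $A\ge1$ and $c_0>0$ such that, for every central $(r,m)$,
$$\mathbb E\exp\big(c_0r^{-1/3}|G^\circ(r,m)|\big)\le2.$$

*Proof.* By (3), and after enlarging $K$, it suffices to treat $(r,m)=q:=(t,n)$. Let $W=\lfloor At^{2/3}\rfloor$ and
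$$S_\pm=\{(j/v,\ j\pm W):0<j<n\},\qquad S=S_+\cup S_-.$$
For a path $\gamma$ from $0$ to $q$, the function $\gamma(\sigma)-v\sigma$ starts and ends at $0$ and has no downward jumps. If it leaves $[-W,W]$, it must take the value $W$ or $-W$, so the path visits $S$. Hence
$$e^{G^\circ(q)}\ge e^{G(q)}-2n\,e^{G(0,S)+G(S,q)}.\tag{9}$$

By Proposition 5(a), fix $b\ge1$ with $\mathbb P(G(q)\ge-bt^{1/3})\ge3/4$.

Let $q_\pm=(2t,2n\pm W)$. For $z\in S_\pm$, the displacement $q_\pm-z$ has slope $v$ and duration in $[t,2t]$. So Proposition 5(a), Lemma 1 and (4) with $\lambda=t^{-1/3}$ give
$$\mathbb P\big(G(0,S_\pm)>-bt^{1/3}\big)\le2\,\mathbb P\big(G(q_\pm)>-(b+C)t^{1/3}\big)\le Ce^{b-cA}.$$
By reflection, the same bound holds for $G(S_\pm,q)$. Choose $A$ so that it is at most $1/16$.

With probability at least $1/2$, the right side of (9) is then at least
$$e^{-bt^{1/3}}-2ne^{-2bt^{1/3}}>e^{-2bt^{1/3}}.$$
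Also $\mathbb E\exp(t^{-1/3}G^\circ(q))\le C$, by (4) and $G^\circ\le G$. Apply Lemma 2. ∎

**Proposition 7.** There are $\alpha,C_0>0$ with the following property. If $k\ge2$ is real and $t/k$ is large, then
$$\mathbb Ee^{-\mu G(t,n)}\le e^{C_0k^2},\qquad\text{where }\mu=\alpha k^{4/3}t^{-1/3}.$$

This proves **the upper bound in (2)**. Indeed, Markov's inequality bounds that probability by $\exp(C_0k^2-\alpha k^{4/3}s)$, and we take $k=(\alpha s/2C_0)^{3/2}$. If this $k$ is less than $2$, then $s$ is bounded and there is nothing to prove.

*Proof.* Let $\varepsilon=(k/t)^{1/3}$, which is small, and let $\alpha=c_0/(8A)$. Thus $\mu=\alpha k\varepsilon$. Write $\langle\cdot\rangle$ for the average over slopes $V\in[v-\varepsilon,v+\varepsilon]$, and $[\,\cdot\,]$ for the nearest integer. Set
$$t_j=\tfrac t2\big(1-\tfrac1k\big)^j,\qquad r_j=t_j-t_{j+1}=t_j/k,\qquad z_j(V)=(t_j,[Vt_j]).$$

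Superadditivity gives
$$G(t,n)\ge\langle G(0,z_0)\rangle+\langle G(z_0,(t,n))\rangle.$$
The two terms are independent, and by reflection they have the same law. So it suffices to bound the exponential moment of the first.

Fix a large constant $r_*$, and let $J$ be the first index with $r_J\le r_*$. Then $\tau:=t_J$ lies in $[r_*k/2,\,r_*k]$. Moreover,
$$\langle G(0,z_0)\rangle\ge\langle G(0,z_J)\rangle+\sum_{j=0}^{J-1}\langle Y_j\rangle,\qquad Y_j(V)=G^\circ\big(z_{j+1}(V),z_j(V)\big).\tag{10}$$
The terms on the right use disjoint time intervals, so they are independent.

*The corridor terms.* Fix $j<J$ and write $r=r_j$. Since $r_*<r\le\varepsilon^{-3}$, we have $\varepsilon r+1\le2r^{2/3}$. So $z_j-z_{j+1}$ is central, and Lemma 6 applies to each $Y_j(V)$.

The corridor for $V$ stays at vertical distance less than $2Ar^{2/3}$ from the ray of slope $V$. It lies at times at least $t_{j+1}\ge kr/2$. Slopes spaced at least $8A/(kr^{1/3})$ apart therefore have disjoint corridors, and the corresponding variables $Y_j$ are independent.

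Let
$$N=\max\Big(1,\Big\lfloor \frac{k\varepsilon r^{1/3}}{4A}\Big\rfloor\Big)\ge\frac{k\varepsilon r^{1/3}}{8A}=\frac{\mu r^{1/3}}{c_0}.$$
Then $\langle Y_j\rangle$ is the average, over $u\in[0,2\varepsilon/N]$, of
$$\frac1N\sum_{i=0}^{N-1}Y_j\big(v-\varepsilon+u+2\varepsilon i/N\big),$$
and for each $u$ these $N$ summands are independent. By Jensen's inequality, Lemma 6 and $\mu/N\le c_0r^{-1/3}$,
$$\mathbb Ee^{-\mu\langle Y_j\rangle}\le\sup_V\big(\mathbb Ee^{\mu|Y_j(V)|/N}\big)^N\le2^{\mu r^{1/3}/c_0}.$$
Finally,
$$\sum_j r_j^{1/3}\le\varepsilon^{-1}\sum_{j\ge0}(1-1/k)^{j/3}\le3k/\varepsilon.$$
So the product of these expectations over $j<J$ is at most $e^{Ck^2}$.

*The initial term.* Given $V$, let $y=[V\tau]$, so $1\le y\le C\tau$. Let $\gamma$ be the random path from $0$ to $(\tau,y)$ whose jump times are the ordered values of $\tau u_1^2,\dots,\tau u_y^2$, where the $u_i$ are independent and uniform on $[0,1]$.

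The jump times have density $y!\prod_i(2\sqrt{\tau\sigma_i})^{-1}$. Its differential entropy is
$$y\log(2\tau/e)-\log y!\ \ge\ y\log\frac{2\tau}{ey}\ \ge\ -C\tau.$$
By Jensen's inequality, $F(\tau,y)$ is at least this entropy plus the mean energy of $\gamma$. Since $|\ell_\theta(\tau,y)|\le C\tau$, averaging over $V$ gives
$$\langle G(0,z_J)\rangle\ge-C\tau+\mathcal N,\qquad \mathcal N=\sum_x\int_0^\tau\pi(\sigma,x)\,dB_x(\sigma).$$
Here $\pi(\sigma,x)$ is the probability, over $V$ and the $u_i$, that $\gamma(\sigma)=x$.

Given $y$, the variable $\gamma(\sigma)$ is binomial with success probability $p=\sqrt{\sigma/\tau}$. Each value of $y$ has probability at most $1/(2\varepsilon\tau)$. Hence
$$\pi(\sigma,x)\le\frac1{2\varepsilon\tau}\sum_{y\ge x}\binom yxp^x(1-p)^{y-x}=\frac1{2\varepsilon\tau p}.$$
Since $\sum_x\pi(\sigma,x)=1$, the centred Gaussian variable $\mathcal N$ has variance
$$\int_0^\tau\sum_x\pi(\sigma,x)^2\,d\sigma\le\int_0^\tau\frac{d\sigma}{2\varepsilon\sqrt{\tau\sigma}}=\frac1\varepsilon.$$
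Therefore
$$\mathbb Ee^{-\mu\langle G(0,z_J)\rangle}\le\exp\Big(C\mu\tau+\frac{\mu^2}{2\varepsilon}\Big)\le e^{Ck^2}.$$
Multiplying the bounds for the independent terms in (10) finishes the proof. ∎

## 5. The lower tail: lower bound

**Proposition 8.** If $k\ge1$ is an integer and $r=t/k$ is large, then
$$\mathbb P\big(G(t,n)\le-ck^{2/3}t^{1/3}\big)\ge e^{-Ck^2}.$$

Taking $k=1+\lfloor Cs^{3/2}\rfloor$ proves **the lower bound in (2)**, and so completes the proof of the Theorem.

*Proof.* Let $c_1$ be the constant of Proposition 5(c) for a compact neighbourhood $K'\subset(0,\infty)$ of $K$. Let $\eta\in(0,1)$ be a small constant, chosen below. Set $\rho=\eta^3r$ and $w=\rho^{2/3}$. Partition the points at time $jr$ into the windows
$$I_{j,i}=\{(jr,x):x\in\mathbb Z,\ iw\le x-vjr<(i+1)w\},\qquad i\in\mathbb Z.$$
For $1\le j\le k$, put
$$X_j(i,i')=r^{-1/3}\,G(I_{j-1,i},I_{j,i'}).$$

*One pair of windows.* Write $X=X_j(i,i')$. With $\sigma_-=(j-1)r-\rho$ and $\sigma_+=jr+\rho$, let
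$$p=(\sigma_-,[v\sigma_-+iw]),\qquad q=(\sigma_+,[v\sigma_++i'w]).$$
The displacements from $p$ to the first window, and from the second window to $q$, are central and have duration $\rho$. By Proposition 5(a), each of them has $G\ge-\sqrt\eta\,r^{1/3}$ with probability at least $1-C\sqrt\eta$.

Apply Lemma 1 and then its reflection. For a small enough fixed $\eta$, we get
$$\big(1-\tfrac{c_1}2\big)\,\mathbb P(X>u)\le\mathbb P\Big(G(p,q)>\big(u-\tfrac{c_1}2\big)r^{1/3}\Big)\qquad(u\in\mathbb R).\tag{11}$$
Here $q-p=(r',vr'+d)$, with $r\le r'\le3r$ and $|d-(i'-i)w|\le1$. So (4) with $\lambda=r^{-1/3}$ gives constants $C_2,c_2>0$ such that
$$\mathbb P(X>u)\le C_2e^{-u-2c_2|i-i'|}.\tag{12}$$

Fix $L\ge1$ with $C_2e^{1-c_2L}\le1/2$. If $|i-i'|\le L$ and $r$ is large, then $q-p$ has slope in $K'$. Since $\ell_\theta\ge f$, Proposition 5(c) bounds the right side of (11) at $u=-c_1/2$ by $1-c_1\le(1-c_1/2)^2$. Thus
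$$\mathbb P(X\le-c_1/2)\ge c_1/2\qquad\text{if }|i-i'|\le L.\tag{13}$$

*All windows at once.* Let $\kappa=\min\big(c_2,\frac{c_1}{2(L+1)}\big)$, and consider the events
$$E_{j,i,i'}=\Big\{X_j(i,i')\le\kappa\Big(-1-|i-i'|+\frac{|i|}k\Big)\Big\},\qquad1\le j\le k,\quad i,i'\in\mathbb Z.$$
By (12),
$$\mathbb P(E_{j,i,i'}^c)\le C_2\exp\big(1-c_2|i-i'|-\kappa|i|/k\big).$$
This bound for $|i-i'|>L$, and (13) otherwise, show that every $E_{j,i,i'}$ has probability at least $c_1/2$. Hence $-\log\mathbb P(E_{j,i,i'})\le C\,\mathbb P(E^c_{j,i,i'})$.

Let $E$ be the intersection of all these events. Those whose windows are joined by no path hold automatically. Harris's inequality, applied to the rest, gives
$$-\log\mathbb P(E)\le Ck\sum_{i,i'\in\mathbb Z}e^{-c_2|i-i'|-\kappa|i|/k}\le Ck^2.$$

*The free energy on $E$.* Decomposing paths by their levels at the times $jr$,
$$e^{G(t,n)}=\sum_{0=x_0\le x_1\le\dots\le x_k=n}\exp\sum_{j=1}^kG\big(((j-1)r,x_{j-1}),(jr,x_j)\big).$$
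There are at most $\binom{n+k}k\le(Cr)^k$ terms. Fix one, and let $i_j$ be the index of the window containing $(jr,x_j)$. Put $\Delta=\sum_j|i_j-i_{j-1}|$. Since $i_0=0$, every $|i_j|$ is at most $\Delta$. On $E$, the exponent of this term is therefore at most
$$\kappa r^{1/3}\Big(-k-\Delta+\frac1k\sum_{j=1}^k|i_{j-1}|\Big)\le-\kappa kr^{1/3}.$$
So on $E$, for $r$ large,
$$G(t,n)\le k\log(Cr)-\kappa kr^{1/3}\le-\tfrac\kappa2\,k^{2/3}t^{1/3}.\qquad∎$$
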